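\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\fib}{fib}
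\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}\nolimits}

\begin{document}

\title[Smoothness of completed Fargues--Fontaine quotients]{Cohomological smoothness of completed Fargues--Fontaine quotients and of their higher-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami showed that the locally analytic Fargues--Fontaine curve modulo $\Gamma_K^{\la}$ is cohomologically smooth over $\Qp$. He asked whether the same holds for the Fargues--Fontaine curve itself modulo the continuous action of $\Gamma_K$. We prove that it does. This follows from the one-dimensional case of a general criterion. For a compact group $\Gamma$ of automorphisms of a finite-dimensional $\Qp$-vector space $V$, the stack of nontrivial characters of $V$ modulo $p^{\Z}\times\Gamma$ is cohomologically smooth if and only if all orbits of $\Gamma$ on $V\setminus\{0\}$ are open. The criterion holds for the continuous and for the locally analytic stack, over every Tate ring in which $p$ is topologically nilpotent. We also compute the dualizing complex.
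\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix a finite extension $K$ of $\Qp$. Put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma_K=\Gal(K_\infty/K)$, and let $\chi$ be the cyclotomic character. Tate's local duality was extended to $(\varphi,\Gamma_K)$-modules over the Robba ring by Liu \cite{Liu08}, to affinoid families by Kedlaya--Pottharst--Xiao \cite{KPX14}, and to pseudorigid families by Bellovin \cite{Bel21}.

Mikami \cite{Mik25} turned this duality into a property of a solid $\Dcal$-stack. Let $X_{K_\infty}$ be the Fargues--Fontaine curve of $\widehat K_\infty$, and let $X_K^{\la}$ be obtained from it by keeping only the locally analytic functions. His main theorem says that
\[
X_K^{\la}/\Gamma_K^{\la}\to\AnSpec\mathbb{Q}_{p,\square}
\]
is weakly $\Dcal$-proper and $\Dcal$-smooth, with dualizing complex $\Ocal\cdot\chi[2]$. This gives duality for all solid quasi-coherent sheaves, after any base change. In the introduction of \cite{Mik25} he asks whether the completed stack $X_{K_\infty}/\Gamma_K$ is $\Dcal$-smooth as well.

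The closest related results are the following. Ansch\"utz--Le Bras--Rodr\'iguez Camargo--Scholze \cite{ALRS26} realize the locally analytic stack, and its smoothness, within a theory of $p$-adic twistor stacks of rigid varieties with $\Qp$-coefficients. They also prove that pullback to the completed stack is fully faithful. Hauck studies a syntomic refinement in \cite{Hau26a}, and proves in \cite{Hau26b} that locally analytic classifying stacks are smooth in mixed characteristic. On the completed side, Ansch\"utz--Le Bras--Mann \cite{ALM24} prove that $\operatorname{Spd}\Qp/\varphi^{\Z}\to\operatorname{Spd}\mathbb{F}_p$ and smooth morphisms of adic spaces over $\Qp$ are cohomologically smooth, in a different 6-functor formalism defined on v-stacks.

\subsection{Statements of the main results}
For $K=\Qp$, the curve $X_{K_\infty}$ is the space of nontrivial continuous characters of the additive group $\Qp$, modulo $p^{\Z}$. We replace $\Qp$ by any vector space, $\Gamma_K$ by any compact linear group, and the coefficient field by any Tate ring.

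Let $R\neq0$ be a complete Tate ring in which $p$ is topologically nilpotent, such as $\Qp$ or $\mathbb{F}_p((u))$, and put $S=\AnSpec R_\square$. Let $V$ be a $\Qp$-vector space of dimension $d\geq1$. Let $\Gamma\subset GL(V)$ be a compact subgroup, with Lie algebra $\gfrak$ of dimension $e$, and put
\[
\chi(\gamma)=\det(\gamma\mid V)\cdot\det(\Ad\gamma\mid\gfrak)\in\Zp^\times .
\]
The space of nontrivial characters of $V$ modulo $p^{\Z}$ has a completed version $X_V^{\cont}$ and an uncompleted version $X_V^{\la}$ (Definition \ref{def:X}). For $?\in\{\cont,\la\}$, the group $\Gamma^?=\AnSpec C^?(\Gamma,R)_\square$ acts on $X_V^?$. Let $X^?_{V,\Gamma}\subset X_V^?$ be the open locus of characters which are nontrivial on $\gfrak v$ for every $v\in V\setminus\{0\}$.

\begin{theorem}[Theorems \ref{thm:cont} and \ref{thm:la}, Propositions \ref{prop:proper} and \ref{prop:converse}]\label{intro:main}
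Let $?\in\{\cont,\la\}$, and let $g\colon X_V^?/\Gamma^?\to S$ be the structure morphism.
\begin{enumerate}
\item The restriction of $g$ to $X^?_{V,\Gamma}/\Gamma^?$ is $\Dcal$-smooth, with dualizing complex $\Ocal\cdot\chi[d+e]$.
\item The following are equivalent: $g$ is $\Dcal$-smooth; $g$ is $\Dcal$-suave; every orbit of $\Gamma$ on $V\setminus\{0\}$ is open. In this case $X^?_{V,\Gamma}=X_V^?$.
\item If $p\in R^\times$, or $\Gamma$ has no element of order $p$, or $d=1$, then $g$ is weakly $\Dcal$-proper.
\end{enumerate}
\end{theorem}

The case $d=1$ answers Mikami's question.

\begin{theorem}[Theorem \ref{thm:K}]\label{intro:K}
The morphism $X_{K_\infty}/\Gamma_K^{\cont}\to\AnSpec\mathbb{Q}_{p,\square}$ is weakly $\Dcal$-proper and $\Dcal$-smooth, with dualizing complex $\Ocal\cdot\chi[2]$. Both this statement and its locally analytic version hold over every base $R$ as above.
\end{theorem}

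We deduce the locally analytic statements from the continuous ones. In particular, we obtain Mikami's theorem as a consequence, without using Liu's duality to identify the dualizing complex.

\begin{example}\label{ex:intro}
\begin{enumerate}
\item The orbits are open for $\Ocal_F^\times$ acting on a $p$-adic field or division algebra $F$. For unramified fields, this is the action underlying the multivariable $(\varphi,\Ocal_F^\times)$-modules of \cite{BHHMS}. The orbits are also open for the standard representations of $GL_n(\Zp)$, of $SL_n(\Zp)$ with $n\geq2$, and of $Sp_{2n}(\Zp)$.
\item Let $V$ have basis $v_0,\dots,v_n$. Let $\Gamma$ consist of the maps $v_0\mapsto av_0$, $v_i\mapsto v_i+b_iv_0$ with $a\in\Zp^\times$ and $b_i\in\Zp$. Then $X_{V,\Gamma}$ is the locus of characters nontrivial on $\Qp v_0$, and the dualizing complex is $\Ocal\cdot a^{n+1}[2n+2]$. Over $\Qp$, the space $X^{\cont}_{V,\Gamma}$ is the relative Fargues--Fontaine curve of the cyclotomic and Kummer tower over the open $n$-dimensional polydisc around $1$, and $\Gamma$ is the Galois group of that tower.
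\end{enumerate}
\end{example}

The locally analytic criterion extends to universal covers of arbitrary $p$-divisible groups over $\Ocal_{\Cp}$; see Corollary \ref{cor:pdiv}.

We now describe the proof. Locally, $X_V^{\cont}/\Gamma^{\cont}$ is the relative spectrum, over a smooth stack $W$, of a completed sum $N=\hsum_nN_n$ of vector bundles. As in \cite{Mik25}, a criterion of Heyer--Mann reduces us to showing that a pushforward of the structure sheaf, here $N$, is suave. Mikami exhausts a locally analytic representation by radii of analyticity, and each radius sees only finitely many $N_n$. No such exhaustion exists for $N$. We construct the unit of the required adjunction directly, as the sum of the units of the $N_n$. These units are integral up to a common denominator, so they define a morphism to a product. We then show that this product agrees with the completed sum up to bounded torsion. The input is a torsion bound for the cohomology of small subgroups of $\Gamma$, which replaces the Tate--Sen conditions and does not need $\Gamma$ to be commutative.

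\begin{remark}
The continuous case for $d=1$ and Example \ref{ex:intro} (2) are the solid counterparts of the theorems of \cite{ALM24} quoted above. It may be possible to derive these two cases from \cite{ALM24} by comparing the formalisms; we do not use that paper. Bounding group cohomology on a decomposition into monomials is an idea of Tate and Faltings, cf.\ \cite[Lemma 5.5]{Sch13}. For $R=\Qp$ and the same two cases, Proposition \ref{prop:decompletion} is a version of the full faithfulness in \cite{ALRS26}.
\end{remark}

\begin{remark}
When some orbit is not open, we do not determine whether $X_{V,\Gamma}^?/\Gamma^?$ is the whole smooth locus. For general $p$-divisible groups we treat only the locally analytic stack.
\end{remark}

\subsection{Outline of the paper}
Section 1 collects the formal tools. Section 2 treats classifying stacks of compact $p$-adic Lie groups and compares products with completed sums. Section 3 contains the proof of Theorem \ref{intro:main}, followed by the applications.

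\subsection{Convention}
\begin{itemize}
\item We use the solid $\Dcal$-stacks of \cite{RC24}, with the terminology of \cite[Section 1]{Mik25}. We drop the prefix $\Dcal$ from ``suave'', ``smooth'', ``prim'' and ``weakly proper''. The analytic ring $B_\square$ has the structure induced from $\Z_\square$.
\item The letter $u$ denotes a topologically nilpotent unit of $R$. We normalize $|u|=p^{-1}$, and radii lie in $p^{\mathbb{Q}}$. A superscript $\circ$ indicates a chosen ring of definition or lattice.
\item Completions are $u$-adic, and $M/u^k$ is the cofiber of $u^k$. We write $\Hom$ for morphisms in the homotopy category.
\item The generator of $\Ocal\cdot\chi$ is fixed by $\varphi$, and $\Gamma$ acts on it by $\chi$.
\end{itemize}

\section{Suave objects and completed direct sums}

\subsection{Suave and prim morphisms}
Let $f\colon W\to S$ be a $!$-able morphism with diagonal $\Delta$. An object $M\in\Dcal(W)$ is $f$-suave if there are an object $M'$ and morphisms
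\[
\varepsilon\colon f_!(M\otimes M')\to\Ocal_S,\qquad \eta\colon\Delta_!\Ocal_W\to M'\boxtimes M
\]
satisfying the triangle identities in the 2-category of kernels. Then $\varepsilon$ identifies $M'$ with $\SD_f(M)=\intHom(M,f^!\Ocal_S)$. If $f$ is suave and $M=\Ocal_W$, then $M'$ is the dualizing complex $\omega_W$, and $\eta$ is adjoint to an equivalence $\Ocal_W\simeq\Delta^!\pr_1^*\omega_W$.

We call a morphism \emph{affine} if, locally on the target, it is a morphism of solid affinoid spaces with the induced analytic ring structure. We call a morphism $q$ \emph{descendable} if it is prim and $q_*\Ocal$ is a descendable algebra. Both classes are stable under base change.

The following facts are taken from \cite[Sections 4.4, 4.5, 4.7]{HM24} and \cite[Sections 1.2, 1.3]{Mik25}. Part (5) is the case of a single factorization in Mikami's form of \cite[Proposition D.2.9]{HM24}.

\begin{proposition}\label{prop:formal}
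Let $q\colon W'\to W$ and $f\colon W\to S$ be $!$-able.
\begin{enumerate}
\item Suave, smooth and prim morphisms are stable under composition and base change, and these properties are local on the target. Suaveness and smoothness are \'etale local on the source. The functor $q^!$ commutes with suave base change.
\item Affine morphisms, and prim morphisms with affine diagonal, are weakly proper.
\item Descendable morphisms and \'etale covers are universal $\Dcal^*$- and $\Dcal^!$-covers. If $q$ is descendable and $fq$ is prim, then $f$ is prim.
\item The $f$-suave objects form a thick subcategory, stable under tensoring with dualizable objects. If $q$ is weakly proper and $M$ is $fq$-suave, then $q_*M$ is $f$-suave with dual $q_*\SD_{fq}(M)$.
\item If $f$ is suave, $q$ is affine and $q_*\Ocal$ is $f$-suave, then $fq$ is suave.
\item A morphism of locally noetherian analytic adic spaces which is smooth of dimension $d$ in Huber's sense is smooth, with dualizing complex naturally equivalent to $\Omega^d[d]$. Its base changes as an adic space and as a solid $\Dcal$-stack agree.
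\end{enumerate}
\end{proposition}

\subsection{Completed direct sums}
By a \emph{complete module} we mean a $u$-adically complete and $u$-torsion free module, with its $u$-adic topology. Solid tensor products of connective $u$-complete objects are $u$-complete (\cite[Proposition 2.12.10]{Man22}). Hence, for a complete module $M$,
\begin{equation}\label{eq:tensor}
\Bigl(\hsum_{\mathbb{N}}\Z[[u]]\Bigr)\otimes_{\Z[[u]]_\square}M\simeq\hsum_{\mathbb{N}}M .
\end{equation}
If $M$ is a complete module over a ring of definition $B^\circ$ of a complete Tate ring $B$, then its base change from $B^\circ_\square$ to $(B,B^+)_\square$ is the Banach module $M[1/u]$, because Banach $B$-modules are $(B,B^+)_\square$-complete.

\begin{setting}\label{set:R}
For $l\geq1$, let $R_l^\circ$ be the completion of $\Zp[u,p^l/u]$ and put $R_l=R_l^\circ[1/u]$. The ring $R_l^\circ$ is noetherian, and $R_l$ embeds into the affinoid $\Qp$-algebra $\Qp\langle u/p^l,p^l/u\rangle$. Every $R$ as in the introduction is an $R_l$-algebra for large $l$. By \eqref{eq:tensor}, all constructions below commute with base change, and for general $R$ one may take the base change from $R_l$ as their definition.

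We therefore assume $R=R_l$ unless stated otherwise, and we put $S^\circ=\AnSpec R^\circ_\square$. Statements on smoothness, dualizing complexes and weak properness then follow for every $R$.
\end{setting}

\begin{lemma}\label{lem:sum}
Let $N_n$, $n\geq0$, be $f$-suave objects with duals $N_n'$, counits $\varepsilon_n$ and units $\eta_n$. Suppose given objects $N,N'$ and morphisms
\begin{gather*}
N_n\xrightarrow{\iota_n}N\xrightarrow{\rho_n}N_n,\qquad N'_n\xrightarrow{\iota'_n}N'\xrightarrow{\rho'_n}N'_n,\\
\varepsilon\colon f_!(N\otimes N')\to\Ocal_S,\qquad\eta\colon\Delta_!\Ocal_W\to N'\boxtimes N
\end{gather*}
such that, for all $n$,
\begin{align*}
\varepsilon\circ f_!(1\otimes\iota_n')&=\varepsilon_n\circ f_!(\rho_n\otimes1),&(1\boxtimes\rho_n)\circ\eta&=(\iota_n'\boxtimes1)\circ\eta_n,\\
\varepsilon\circ f_!(\iota_n\otimes1)&=\varepsilon_n\circ f_!(1\otimes\rho'_n),&(\rho'_n\boxtimes1)\circ\eta&=(1\boxtimes\iota_n)\circ\eta_n.
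\end{align*}
Assume that endomorphisms of $N$ (resp.\ $N'$) are determined by their composites with all $\rho_n$ (resp.\ $\rho'_n$). Then $N$ is $f$-suave, with counit $\varepsilon$.
\end{lemma}
\begin{proof}
Write composition of kernels as juxtaposition, and let $z=(\varepsilon N)\circ(N\eta)$. The interchange law and the first row of identities give
\[
\rho_n\circ z=(\varepsilon N_n)\circ(N\iota_n'N_n)\circ(N\eta_n)=(\varepsilon_nN_n)\circ(N_n\eta_n)\circ\rho_n=\rho_n .
\]
So $z$ is the identity. The second row gives the other triangle identity in the same way.
\end{proof}

\section{Classifying stacks of compact $p$-adic Lie groups}

\subsection{Continuous and locally analytic functions}
In this section $\Gamma$ is any compact $p$-adic Lie group, of dimension $e$. If $\Gamma$ is uniform, we choose an ordered basis $\gamma_1,\dots,\gamma_e$ and put $\mathbf b^\alpha=\prod_i(\gamma_i-1)^{\alpha_i}\in\Zp[[\Gamma]]$ for $\alpha\in\mathbb{N}^e$. We use the following theorems of Lazard on uniform groups (\cite[V.2.2, V.2.5]{Laz65}).
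\begin{itemize}
\item[(L1)] The trivial module $\Zp$ has a resolution $P_\bullet$ of length $e$ by finite free $\Zp[[\Gamma]]$-modules, with a continuous $\Zp$-linear contracting homotopy respecting Lazard's filtration. In particular, each component $\mathbf b^\alpha\mapsto\sum_\beta c_{\alpha\beta}\mathbf b^\beta$ of the differentials and of the homotopy satisfies $v_p(c_{\alpha\beta})\geq|\alpha|-|\beta|-1$.
\item[(L2)] The ring $H^*(\Gamma,\mathbb{F}_p)$ is the exterior algebra on $H^1(\Gamma,\mathbb{F}_p)$.
\item[(L3)] The group $\Gamma$ is a Poincar\'e group of dimension $e$, with dualizing character $\det\Ad$.
\end{itemize}

Put $\Gamma^{\cont}=\AnSpec C(\Gamma,R^\circ)_\square$, and use the same symbol for its base change to $S$. For uniform $\Gamma$ and small rational $\epsilon>0$, let
\[
C_\epsilon^\circ=\hsum_\alpha R^\circ\cdot u^{\lceil\epsilon|\alpha|\rceil}\tbinom{x}{\alpha},\qquad C_\epsilon=C_\epsilon^\circ[1/u],\qquad C^{\la}(\Gamma,R)=\varinjlim_{\epsilon\to0}C_\epsilon,
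\]
where $\binom{x}{\alpha}$ is the Mahler basis, dual to $\mathbf b^\alpha$. For general $\Gamma$ one imposes this condition on the cosets of a uniform open subgroup. The result is a Hopf algebra independent of the choices (\cite{JN19,Hau26b}), and over $\Qp$ it is the usual algebra of locally analytic functions. Put $\Gamma^{\la}=\AnSpec C^{\la}(\Gamma,R)_\square$.

We record two estimates for uniform $\Gamma$. First, since $p^l\in uR^\circ$, the transpose of a matrix over $\Zp$ with $v_p(c_{\alpha\beta})\geq|\alpha|-|\beta|+j$ is a bounded operator on $C_\epsilon$ for $\epsilon<1/l$, and its norm tends to $0$ as $j\to\infty$. This applies to the maps in (L1). It also applies to multiplication by elements of the $j$-th power of the maximal ideal of $\Zp[[\Gamma]]$. Thus translation on $C_\epsilon$ is continuous for the operator norm.

Second, suppose that $\Gamma$ preserves a lattice $M^\circ$ in a Banach module $M$ and acts trivially on $M^\circ/u^2$. Then $\mathbf b^\alpha M^\circ\subset u^{2|\alpha|}M^\circ$. So the orbit maps define a coaction $M\to C^{\la}(\Gamma,R)\otimes M$, which on $M^\circ$ is congruent modulo $u$ to the trivial coaction. If $M$ is an affinoid algebra, the coaction therefore respects the analytic ring structure. Consequently, any action of a compact $p$-adic Lie group on an affinoid algebra which is continuous for the operator norm extends to $\Gamma^{\la}$.

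Let $B^\circ$ be a complete $R^\circ$-algebra with a continuous action of $\Gamma$. Put $Z=\AnSpec B^\circ_\square$, and let $\sigma\colon Z\to Z/\Gamma^{\cont}$ be the projection. By \eqref{eq:tensor}, a complete $B^\circ$-module $M$ with a continuous semilinear action defines an object of $\Dcal(Z/\Gamma^{\cont})$. By descent, for every object $P$,
\begin{equation}\label{eq:cobar}
\RHom(P,M)\simeq\operatorname{Tot}\RHom_{B^\circ}(\sigma^*P,C(\Gamma^\bullet,M)).
\end{equation}
It follows that $M\simeq\varprojlim_kM/u^k$, that morphisms between such objects are the usual equivariant maps, and that $R\Gamma(Z/\Gamma^{\cont},M)$ is continuous group cohomology. The formula \eqref{eq:cobar} and the last two statements hold equally for $M/u^k$ and for Banach modules.

\begin{proposition}\label{prop:descendable}
\begin{enumerate}
\item If $\Gamma$ is uniform, the unit of $\Dcal(S^\circ/\Gamma^{\cont})$ has a right resolution of length $e$ by finite sums of copies of $\sigma_*\Ocal$. In particular, $\sigma$ is descendable.
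\item If $\Gamma$ is uniform, then $R\Gamma(S/\Gamma^{\cont},C^{\la}(\Gamma,R))\simeq R$.
\item If $p\in R^\times$ or $\Gamma$ has no element of order $p$, then $S\to S/\Gamma^?$ is a composite of descendable morphisms for $?\in\{\cont,\la\}$. Here $R$ may be arbitrary.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take the complex of continuous $\Zp$-linear maps $P_\bullet\to R^\circ$.

The cohomology in (2) is computed by $\Hom_{\Zp[[\Gamma]]}(P_\bullet,C^{\la}(\Gamma,R))$. The transpose of the homotopy in (L1) contracts this complex onto $R$. Over a $p$-adic field, this is the argument of \cite[Theorem 4.4]{Koh11}.

For (3), consider first $?=\cont$. If $\Gamma$ has no element of order $p$, then $\Zp$ has a finite resolution by finite projective $\Zp[[\Gamma]]$-modules (\cite{Laz65,Ser65}), and we argue as in (1). If $p\in R^\times$, choose a uniform open subgroup $\Gamma'$. Then $S/\Gamma'^{\cont}\to S/\Gamma^{\cont}$ is descendable, by averaging.

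It remains to see that $S/\Gamma^{\cont}\to S/\Gamma^{\la}$ is descendable. Its base change to $S$ is $\Gamma^{\la}/\Gamma^{\cont}=\Gamma'^{\la}/\Gamma'^{\cont}$. This is prim by (1) and Proposition \ref{prop:formal} (3). The pushforward of $\Ocal$ is $\Ocal$ by (2).
\end{proof}

For any $\Gamma$ and a uniform open subgroup $\Gamma'$, the morphism $S/\Gamma'^?\to S/\Gamma^?$ is a finite \'etale cover. Since $!$-ability is $\Dcal^!$-local on the source, all quotient stacks below are $!$-able over the base.

\subsection{Smoothness and products}
Suppose that $\Gamma$ is uniform, and let $Z$ be as above. For an open normal subgroup $H$ we have
\[
R\Gamma(Z/H^{\cont},-)=R\Gamma(Z/\Gamma^{\cont},-\otimes C(\Gamma/H,R^\circ)),
\]
as functors with values in solid $R^\circ$-modules. This functor preserves limits, and it preserves colimits by Proposition \ref{prop:descendable} (1). Modulo $u^k$, the object $\sigma_*\Ocal$ is the colimit of the $\Ocal\otimes C(\Gamma/H,R^\circ)$. The projection formula therefore gives, for every $M\in\Dcal(Z/\Gamma^{\cont})$,
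\begin{equation}\label{eq:underlying}
\sigma^*M/u^k\simeq\varinjlim_HR\Gamma(Z/H^{\cont},M/u^k).
\end{equation}

The next proposition adapts the treatment of smooth representations in \cite[Section 5]{HM24}.

\begin{proposition}\label{prop:BG}
For every compact $p$-adic Lie group $\Gamma$, the morphism $S^\circ/\Gamma^{\cont}\to S^\circ$ is smooth, with dualizing complex $\lambda=\Ocal\cdot\det\Ad\,[e]$.
\end{proposition}
\begin{proof}
Suppose first that $\Gamma$ is uniform. The morphism is weakly proper by Proposition \ref{prop:formal} (2), (3). By Proposition \ref{prop:formal} (4), the object $\sigma_*\Ocal$ is suave and self-dual. Hence $\Ocal$ is suave, and its dual $\omega$ lies in the thick subcategory generated by $\sigma_*\Ocal$. In particular, $\sigma^*\omega$ is $u$-complete.

The trace $H^e(\Gamma,\Zp\cdot\det\Ad)\cong\Zp$ defines a morphism $t\colon\lambda\to\omega$. Applying $R\Gamma(S^\circ/H^{\cont},-/u)$ to $t$ gives the map
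\[
R\Gamma(H,(R^\circ/u)\cdot\det\Ad)[e]\to\intHom(R\Gamma(H,R^\circ),R^\circ/u)
\]
induced by the cup product (\cite[Appendix A]{Mik25}). It is a base change of Poincar\'e duality for $H$ over $\Zp$, so it is an equivalence. By \eqref{eq:underlying} and completeness, $t$ is an equivalence.

In general, choose a uniform open normal subgroup $\Gamma'$. Smoothness is \'etale local on the source. The trace of $\Gamma'$ is invariant under conjugation by $\Gamma$, because its source is a lattice in $H^e(\gfrak,\wedge^e\gfrak)$. Thus $t$, an isomorphism of shifted line bundles, descends to $S^\circ/\Gamma^{\cont}$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $\Gamma$ be uniform, and let $M_n$, $n\geq0$, be complete $B^\circ$-modules with continuous semilinear actions. Assume that there is an integer $c$ such that, for every $k$ and every $H$ in a basis of open normal subgroups,
\[
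u^cH^*(H,M_n/u^k)=0\quad\text{for all but finitely many }n.
\]
Then for every $P\in\Dcal(Z/\Gamma^{\cont})$, a power of $u$ kills the cokernel of
\[
\Hom\Bigl(P,\hsum_nM_n\Bigr)\to\prod_n\Hom(P,M_n).
\]
\end{proposition}
\begin{proof}
Let $Q$ be the cofiber of $\hsum_nM_n\to\prod_nM_n$, the product being formed in $\Dcal(Z/\Gamma^{\cont})$. The cokernel embeds into $\Hom(P,Q)$.

By \eqref{eq:underlying} and the exactness of products of solid modules,
\[
H^i(\sigma^*Q/u^k)=\varinjlim_H\Bigl(\prod_nH^i(H,M_n/u^k)\Big/\bigoplus_nH^i(H,M_n/u^k)\Bigr).
\]
This is killed by $u^c$ and vanishes unless $0\leq i\leq e$. So $u^{c(e+1)}$ is zero on $\sigma^*Q/u^k$ in $\Dcal(Z)$. By Proposition \ref{prop:descendable} (1), the object $Q/u^k$ has a filtration with $e+1$ steps, whose graded pieces are shifts of finite sums of copies of $\sigma_*\sigma^*Q/u^k$. Hence $u^{c(e+1)^2}$ kills $\Hom(P,(Q/u^k)[i])$ for all $i$ and $k$.

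Finally, $Q\simeq\varprojlim_kQ/u^k$, since this holds for the completed sum and for each $M_n$. The Milnor sequence shows that $u^{2c(e+1)^2}$ kills $\Hom(P,Q)$.
\end{proof}

\section{Cohomology of spaces of characters}

\subsection{The stacks $X_V$}
Let $\Gamma\subset GL(V)$ be as in the introduction. Choose a $\Gamma$-stable lattice $L\subset V$ with basis $v_1,\dots,v_d$. Put
\[
\gfrak_0=\gfrak\cap\End(L),\qquad\Gamma_n=\Gamma\cap(1+p^n\End(L)).
\]
For large $n$, the group $\Gamma_n$ equals $\exp(p^n\gfrak_0)$ and is uniform. We consider only such $n$, with $n\geq2$.

Write $[v]$ for the element of a group ring attached to $v$, and put $T_i=[v_i]-1$, so that $\Zp[[L]]=\Zp[[T_1,\dots,T_d]]$. Let $\Dbb$ be the open unit polydisc over $S$ with coordinates $T_i$. It parametrizes continuous characters of $L$. We write $|T|=\max_i|T_i|$. The group $\Gamma$ acts by $\gamma[v]=[\gamma v]$ and preserves each closed polydisc $\{|T|\leq s\}$.

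Let $U=\Spa(A,A^+)$ be a rational subset of such a polydisc. Choose a ring of definition $A^\circ$ which is topologically generated over $R^\circ$ by finitely many rational functions, including the $T_i$. It is noetherian. As $v\to0$ in $L$, we have $[v]\to1$ in $A$. So elements of $\Gamma$ close to $1$ move the generators of $A^\circ$ by arbitrarily small amounts. Therefore:
\begin{equation}\label{eq:small}
\text{for every $k$ and $n\gg0$, $\Gamma_n$ preserves $U$ and $A^\circ$ and is trivial on $A^\circ/u^k$.}
\end{equation}
In particular, $\Gamma^{\la}$ and $\Gamma^{\cont}$ act on $\Dbb$. Put
\[
A_\infty=A\otimes_{\Z[L]}\Z[V]=\bigoplus_{b\in V/L}A\cdot[b],\qquad\widehat A_\infty=\Bigl(\hsum_{b\in V/L}A^\circ\cdot[b]\Bigr)[1/u].
\]
Give both rings the analytic structure induced from $(A,A^+)_\square$, and let $\widetilde U^{\la}$ and $\widetilde U^{\cont}$ be their spectra. By \eqref{eq:tensor}, these glue to affine morphisms
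\[
q\colon\widetilde\Dbb^?\to\Dbb,
\]
which are $\Gamma^?$-equivariant. Replacing $L$ by a larger lattice $L'$ replaces $\Dbb$ by the relative spectrum of $\Ocal\otimes_{\Z[L]}\Z[L']$. So $\widetilde\Dbb^?$ does not depend on $L$, and $[v]\mapsto[pv]$ defines an automorphism $\varphi$ commuting with $\Gamma^?$. Points of $\widetilde\Dbb^?$ with values in a complete valued field are continuous characters of $V$.

\begin{definition}\label{def:X}
Let $Y_V^?\subset\widetilde\Dbb^?$ be the union of the $\varphi^{\Z}$-translates of $q^{-1}(\Dbb\setminus\{0\})$, and put $X_V^?=Y_V^?/\varphi^{\Z}$.

Call $U$ \emph{good} if, for every $a\in L\setminus pL$, the elements $[\xi a]-1$ with $\xi\in\gfrak_0$ generate the unit ideal of $A$. Let $X^?_{V,\Gamma}\subset X_V^?$ be the union of the images of $\widetilde U^?$ for all good $U$.
\end{definition}

\begin{lemma}\label{lem:locus}
A character $\kappa$ lies over $X^?_{V,\Gamma}$ if and only if it is nontrivial on $\gfrak v$ for all $v\neq0$. In particular, $X^?_{V,\Gamma}=X_V^?$ if all orbits of $\Gamma$ on $V\setminus\{0\}$ are open.
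\end{lemma}
\begin{proof}
Necessity is clear. Conversely, for each $a\in L\setminus pL$ there is $\xi\in\gfrak$ with $\kappa(\xi a)\neq1$, and the same $\xi$ works in a neighborhood of $a$. By compactness, finitely many $\xi$ suffice. After translating $\kappa$ by a power of $\varphi$, we may take them in $\gfrak_0$. There is then $r>0$ such that each $a$ admits $\xi_a\in\gfrak_0$ with $|\kappa(\xi_aa)-1|>r$.

Choose $s<1$ with $|T(\kappa)|<s$, and $j\geq1$ such that $|[v]-1|<r$ on $\{|T|\leq s\}$ for all $v\in p^jL$. Inside this polydisc, impose $|[\xi_aa]-1|\geq r$ for $a$ in a set of representatives of $L\setminus pL$ modulo $p^j$. This is a good rational neighborhood of $q(\kappa)$.

For the last claim, note that the orbit of $v$ is open exactly when $\gfrak v=V$.
\end{proof}

\subsection{Continuous actions and suaveness}
\begin{setting}\label{set:U}
Fix a good $U$, and $m$ such that $\Gamma_m$ preserves $U$ and $A^\circ$. Put $G=\Gamma_m^{\cont}$ and $W=U/G$. Let $N_n^\circ$ be the sum of the $A^\circ\cdot[b]$ over the classes $b\in V/L$ of exact order $p^n$, and put $N_n=N_n^\circ[1/u]$. These are vector bundles on $W$, and
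\[
N:=q_*\Ocal=\widehat A_\infty=\Bigl(\hsum_nN_n^\circ\Bigr)[1/u].
\]
Let $\tau\colon N\to N_0=A$ be the projection. The pairing $(x,y)\mapsto\tau(xy)$ is equivariant. The $N_n^\circ$ are mutually orthogonal for it, and it is perfect on each of them.
\end{setting}

\begin{lemma}\label{lem:key}
There is an integer $c$ such that, for every $k$, the following holds for all sufficiently large $n$. Let $H$ be a profinite group containing $\Gamma_n$ as a closed normal subgroup. Let $M$ be a discrete $R^\circ$-module with a continuous action of $H$, whose restriction to $\Gamma_n$ is the non-derived tensor product $E\otimes_{A^\circ}N_n^\circ$ for an $A^\circ/u^k$-module $E$ with trivial action. Then $u^cH^*(H,M)=0$.
\end{lemma}
\begin{proof}
For $a\in L\setminus pL$, let $I_a\subset A^\circ$ be the ideal generated by the $[\xi a]-1$ with $\xi\in\gfrak_0$. It contains some $u^j$, since $U$ is good. For $a'$ close to $a$ we get $u^j\in I_{a'}+u^{j+1}A^\circ$, hence $u^j\in I_{a'}$. By compactness, there is $c_0$ with $u^{c_0}\in I_a$ for all $a$.

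Take $n$ so large that, in $A^\circ/u^k$, the group $\Gamma_n$ acts trivially, $p^n=0$, and $[v]=1$ for all $v\in p^{n-1}L$. For $\xi\in\gfrak_0$ and $b=p^{-n}a$ we have
\[
\exp(p^n\xi)\,b\equiv b+\xi a\pmod{p^{n-1}L}.
\]
So $M$ is a direct sum of $\Gamma_n$-modules $M_b=E\cdot[b]$, and $\exp(p^n\xi)$ acts on $M_b$ as the scalar $[\xi a]$. In particular, $\Gamma_{2n}$ acts trivially.

We have $\Gamma_{2n}/\Gamma_{3n}\cong(\Z/p^n)^e$. The coordinates give classes $x_1,\dots,x_e$ in $H^1(\Gamma_{2n},\Z/p^n)$. They are fixed by $\Gamma_n$, because $[\Gamma_n,\Gamma_{2n}]\subset\Gamma_{3n}$. The products $x_{i_1}\cdots x_{i_t}$ with $i_1<\dots<i_t$ define a map from a sum of shifts of $\Z/p^n$ to the perfect complex $R\Gamma(\Gamma_{2n},\Z/p^n)$. This map is an equivalence modulo $p$ by (L2), hence an equivalence. Therefore
\[
H^t(\Gamma_{2n},M_b)\cong M_b^{\oplus\binom et}
\]
as $A^\circ[\Gamma_n]$-modules.

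The group $\Gamma_n/\Gamma_{2n}$ is abelian, so its action on a module induces the trivial action on the cohomology of that module. Hence all $[\xi a]-1$, and so $u^{c_0}$, kill $H^s(\Gamma_n/\Gamma_{2n},H^t(\Gamma_{2n},M_b))$. The Hochschild--Serre spectral sequence has $e+1$ rows, so $u^{c_0(e+1)}$ kills $H^*(\Gamma_n,M)$. The spectral sequence for $\Gamma_n\subset H$ also has $e+1$ rows. Thus $c=c_0(e+1)^2$ works.
\end{proof}

By Propositions \ref{prop:formal} (1), (6) and \ref{prop:BG}, the stack $\Dbb/\Gamma^{\cont}$ is smooth over $S$, with dualizing complex $\Omega^d[d]\otimes\lambda$. The action on $\Omega^d$ is the natural one, since a continuous action on a Banach module is determined by the individual group elements. The form
\[
\Lambda=d\log[v_1]\wedge\dots\wedge d\log[v_d]
\]
generates $\Omega^d$ and satisfies $\gamma\Lambda=\det(\gamma\mid V)\Lambda$. It therefore gives an equivalence
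\begin{equation}\label{eq:omega}
\omega_{\Dbb/\Gamma^{\cont}}\simeq\Ocal\cdot\chi[d+e],
\end{equation}
and likewise for $\omega_W$.

\begin{theorem}\label{thm:suave}
The object $N$ is suave for $f\colon W\to S$, and the pairing $\tau(xy)$ induces an equivalence $N\otimes\omega_W\simeq\intHom(N,\omega_W)$.
\end{theorem}
\begin{proof}
The diagonal $\Delta$ of $W$ is affine, so $\Delta_!=\Delta_*$. Let $\eta_0\colon\Delta_*\Ocal\to\pr_1^*\omega_W$ be the unit for the suave object $\Ocal=N_0$. Put $M_n=N_n\boxtimes N_n$. Each $N_n$ is suave with dual $N_n\otimes\omega_W$. Its counit is induced by the pairing, and its unit is
\begin{equation}\label{eq:etan}
\eta_n\colon\Delta_*\Ocal\to\Delta_*(N_n\otimes N_n)\simeq M_n\otimes\Delta_*\Ocal\xrightarrow{1\otimes\eta_0}M_n\otimes\pr_1^*\omega_W .
\end{equation}
Here the first arrow is given by the coevaluation $\sum_b[b]\otimes[-b]$, which lies in $N_n^\circ\otimes_{A^\circ}N_n^\circ$.

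\emph{Step 1: a multiple of $\eta_0$ is integral.}
Let $B=\Ocal(U\times U)$, and let $B^\circ\subset B$ be the image of $A^\circ\mathbin{\widehat\otimes}_{R^\circ}A^\circ$. It is a noetherian ring of definition which surjects onto $A^\circ$. The factorization
\[
\Delta\colon U/G\xrightarrow{\ i\ }(U\times U)/G\xrightarrow{\ j\ }(U\times U)/G^2
\]
has the integral model
\[
\AnSpec A^\circ_\square/G\xrightarrow{\ i\ }\AnSpec B^\circ_\square/G\xrightarrow{\ j\ }\AnSpec B^\circ_\square/G^2 .
\]
On complete modules, pullback from the models inverts $u$. So $i_*\Ocal$, $j_*\Ocal$ and $\Delta_*\Ocal$ are pulled back from the corresponding objects on the models. The same holds for $\Omega^d$, $\lambda$ and $\omega_W$, which are shifts of $\Zp^\times$-valued characters. Call a morphism \emph{integral} if it is pulled back from the models.

The morphism $j$ is the base change of the diagonal of $S/G$ along the smooth morphism $W\times W\to(S/G)^2$. Let $\beta\colon j_*\Ocal\to\pr_1^*\lambda$ be the pullback of the unit of $S/G$. It is integral, because Proposition \ref{prop:BG} holds over $S^\circ$. By suave base change, it is adjoint to an equivalence $\Ocal\simeq j^!\pr_1^*\lambda$. Hence $\eta_0=(1\otimes\beta)\circ j_*\alpha$ for some
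\[
\alpha\colon i_*\Ocal\to\pr_1^*\Omega^d[d]\quad\text{on }(U\times U)/G .
\]
By \eqref{eq:cobar}, $\alpha$ is a class of degree $d$ in
\[
\operatorname{Tot}\RHom_{B^\circ}\bigl(A^\circ,C(\Gamma_m^\bullet,B^\circ\Lambda)[1/u]\bigr).
\]
The $B^\circ$-module $A^\circ$ has a resolution by finite free modules, and all terms of the totalization are coconnective. So inverting $u$ commutes with both $\RHom$ and $\operatorname{Tot}$. Thus $u^a\alpha$ is integral for some $a$, and so is $u^a\eta_0$.

\emph{Step 2: summing the units.}
Put $M_n^\circ=\pr_1^*N_n^\circ\otimes_{B^\circ}\pr_2^*N_n^\circ$. By \eqref{eq:etan}, each $u^a\eta_n$ comes from a morphism
\[
P:=\Delta_*\Ocal\otimes\pr_1^*\omega_W^{-1}\to M_n^\circ\quad\text{on }\AnSpec B^\circ_\square/G^2 .
\]
Apply Lemma \ref{lem:key} to $H=\Gamma_h\times\Gamma_h$ with $h\geq m$, its normal subgroup $1\times\Gamma_n$ for $n\geq h$, and $E=\pr_1^*N_n^\circ/u^k$. It shows that the $M_n^\circ$ satisfy the hypothesis of Proposition \ref{prop:product} for the group $\Gamma_m^2$. So, after multiplication by a further power of $u$, our morphisms are the components of a single morphism $P\to\hsum_nM_n^\circ$. Pulling back to $W\times W$ and dividing by the total power of $u$, we obtain
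\[
\Delta_*\Ocal\to\Bigl(\hsum_nM_n^\circ\Bigr)[1/u]\otimes\pr_1^*\omega_W
\]
with components $\eta_n$.

\emph{Step 3: the adjunction.}
By \eqref{eq:tensor}, $N\boxtimes N$ is the completed sum of all $N_n\boxtimes N_{n'}$. Put $N'=N\otimes\omega_W$. Composing the morphism of Step 2 with the inclusion of the terms with $n=n'$ gives $\eta\colon\Delta_*\Ocal\to N'\boxtimes N$. Define $\varepsilon$ as the composite $f_!(N\otimes N')\to f_!\omega_W\to\Ocal_S$, where the first arrow is the pairing.

The identities of Lemma \ref{lem:sum} hold for the obvious inclusions and projections. For $\varepsilon$ this is the orthogonality of the $N_n$, and for $\eta$ it holds by construction. Endomorphisms of $N$ and $N'$ are ordinary module maps by \eqref{eq:cobar}, so they are determined by their projections. The lemma now gives both assertions.
\end{proof}

\subsection{Continuous actions and smoothness}
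\begin{theorem}\label{thm:cont}
The morphism $X^{\cont}_{V,\Gamma}/\Gamma^{\cont}\to S$ is smooth, with dualizing complex $\Ocal\cdot\chi[d+e]$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:suave} and Proposition \ref{prop:formal} (5), the stack $\widetilde U^{\cont}/G$ is suave over $S$ for every good $U$. These stacks form an \'etale cover, so the morphism is suave.

Let $\widetilde\omega$ be the $!$-pullback of $\Ocal_S$ to $\widetilde\Dbb^{\cont}/\Gamma^{\cont}$. The projection $\tau\colon q_*\Ocal\to\Ocal$ is defined on all of $\Dbb/\Gamma^{\cont}$. By adjunction and \eqref{eq:omega}, it gives
\[
\theta\colon\Ocal\cdot\chi[d+e]\simeq q^*\omega_{\Dbb/\Gamma^{\cont}}\to q^!\omega_{\Dbb/\Gamma^{\cont}}=\widetilde\omega .
\]
Over a good $U$, the morphism $q_*\theta$ is the equivalence of Theorem \ref{thm:suave}. Since $q_*$ is conservative, $\theta$ is an equivalence there. It remains to prove that $\theta$ is $\varphi$-invariant. It is then an equivalence on all translates of the $\widetilde U^{\cont}$, and it descends to the quotient by $\varphi^{\Z}$.

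Let $\Dbb'$, $\Lambda'$, $\tau'$ and $\theta'$ be defined using the lattice $p^{-1}L$ and its basis $p^{-1}v_i$. Then $\varphi$ carries $\theta'$ to $\theta$, so we must show $\theta=\theta'$. Let $h\colon\Dbb'\to\Dbb$ be the natural finite flat map, and let $\psi\colon h_*\Ocal\to\Ocal$ be the restriction of $\tau$. We have $\tau=\psi\circ\tau'$. So it suffices to show that the map
\[
h^*\Omega^d_{\Dbb}\to h^!\Omega^d_{\Dbb}=\Omega^d_{\Dbb'}
\]
adjoint to $\psi$ sends $\Lambda$ to $\Lambda'$.

This is an identity of power series, compatible with base change. We may check it after embedding $R$ into an affinoid $\Qp$-algebra (Setting \ref{set:R}). Then $h$ is finite \'etale and $\psi=p^{-d}\tr$. The map adjoint to $\tr$ is the pullback of differential forms, as one sees after splitting $h$ \'etale locally. This pullback sends $\Lambda$ to $p^d\Lambda'$, which proves the claim.
\end{proof}

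\subsection{Locally analytic actions}
\begin{proposition}\label{prop:decompletion}
The morphism $\pi\colon X^{\cont}_{V,\Gamma}/\Gamma^{\cont}\to X^{\la}_{V,\Gamma}/\Gamma^{\la}$ is weakly proper, and $\pi_*\Ocal\simeq\Ocal$.
\end{proposition}
\begin{proof}
In Setting \ref{set:U}, the base change of $\pi$ to $\widetilde U^{\la}$ is the action map
\[
(\widetilde U^{\cont}\times\Gamma_m^{\la})/\Gamma_m^{\cont}\to\widetilde U^{\la}.
\]
It is prim by Propositions \ref{prop:descendable} (1) and \ref{prop:formal} (3), and its diagonal is affine. So $\pi$ is weakly proper. We must show that the orbit map
\[
A_\infty\to R\Gamma(S/G,C^{\la}(\Gamma_m,R)\otimes\widehat A_\infty)
\]
is an equivalence.

This is true if $\widehat A_\infty$ is replaced by $A_\infty$. Indeed, the coaction identifies the diagonal action on $C^{\la}(\Gamma_m,R)\otimes A_\infty$ with the action on the first factor alone, and Proposition \ref{prop:descendable} (2) applies. It therefore suffices to find, for each small $\epsilon$, an integer $n_0$ such that $F[1/u]$ has no $\Gamma_m$-cohomology, where
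\[
F=\hsum_{n\geq n_0}C_\epsilon^\circ\otimes N_n^\circ .
\]
Then each summand has no cohomology after inverting $u$ either, and the completed and uncompleted sums have the same cohomology.

Let $c$ be as in Lemma \ref{lem:key}, and put $k=c+1$. Choose $h\geq m$ such that $\Gamma_h$ preserves $C^\circ_\epsilon$ and acts trivially on $C^\circ_\epsilon/u^k$. Apply the lemma with $H=\Gamma_h$ and $E=C_\epsilon^\circ\otimes A^\circ/u^k$. For large $n_0$ it gives $u^cH^*(\Gamma_h,F/u^{c+1})=0$. So every continuous cocycle $x$ with values in $F$ satisfies
\[
u^cx=dy+u\cdot u^cx'
\]
for a cochain $y$ and a cocycle $x'$. Iterating and summing, we find that $u^cx$ is a coboundary. Thus the cochain complex of $\Gamma_h$ with values in $F[1/u]$ is an exact complex of Banach modules. It is exact as a condensed complex by the open mapping theorem. Vanishing for $\Gamma_m$ follows by Hochschild--Serre.
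\end{proof}

\begin{theorem}\label{thm:la}
The morphism $X^{\la}_{V,\Gamma}/\Gamma^{\la}\to S$ is smooth, with dualizing complex $\Ocal\cdot\chi[d+e]$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:cont} and Proposition \ref{prop:formal} (4), the object $\pi_*\Ocal\simeq\Ocal$ is suave with dual $\pi_*(\Ocal\cdot\chi)[d+e]$. Since $\chi$ is locally analytic, the projection formula identifies this dual with $\Ocal\cdot\chi[d+e]$.
\end{proof}

\subsection{Properness and the converse}
In this subsection we write $X=X_V^?$. Let $Y^{[t,s]}\subset Y_V^?$ be the locus $t\leq|T|\leq s$. It is covered by the preimages of the $d$ affinoids
\[
U_i^{[t,s]}=\{|T|\leq s,\ |T_i|\geq t\}.
\]
Near the boundary of $\Dbb$, the map $\varphi$ raises $|T|$ to the $p$-th power. So, for $r$ close to $1$, the stack $X$ is obtained from $Y^{[r^p,r]}$ by gluing $Y^{[r,r]}$ to $Y^{[r^p,r^p]}$ along $\varphi$. The following proof uses compactified charts, as Mikami's does for $X_K^{\la}$.

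\begin{proposition}\label{prop:proper}
Let $R$ be arbitrary. If $p\in R^\times$, or $\Gamma$ has no element of order $p$, or $d=1$, then $X/\Gamma^?\to S$ is weakly proper.
\end{proposition}
\begin{proof}
Cut $[r^p,r]$ into two closed intervals. This gives an open cover of $X$ by $2d$ affinoids $\widetilde U$. Over $\widetilde U\times\widetilde U'$, the diagonal of $X$ is a finite disjoint union of intersections $\widetilde U\cap\varphi^n\widetilde U'$. These are affinoids whose analytic structure is induced from the product. So $X$ has affine diagonal, and hence so does $X/\Gamma^?$. It remains to prove primness.

Each $\widetilde U\to X$ factors through $\AnSpec\Ocal(\widetilde U)_\square$, since the latter maps to the chart attached to any slightly larger interval. Let $z\colon Z\to X$ be the disjoint union of these spectra. Then $Z$ is affine over $S$, and therefore $z$ is affine.

Let $I$ be the fiber of $\Ocal\to z_*\Ocal$. The morphism $z$ has a section over each $\widetilde U$, so $I\to\Ocal$ is zero there. It therefore factors through the tensor product of $I$ with the idempotent algebra of the complement of $\widetilde U$. The tensor product of these $2d$ algebras is zero. Hence $I^{\otimes2d}\to\Ocal$ is zero, and $z$ is descendable. By Proposition \ref{prop:formal} (3), $X$ is prim over $S$. In the first two cases, Proposition \ref{prop:descendable} (3) finishes the proof.

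The only remaining case is $d=1$, $p=2$ and $\Gamma=\{\pm1\}\times\Gamma'$ with $\Gamma'$ torsion free. The element $-1$ preserves each $\widetilde U$ and sends $1/T$ to $-1-1/T$. So $-1/T$ has trace $1$, and the structure sheaf of $\widetilde U/\{\pm1\}$ is a direct summand of the pushforward of $\Ocal_{\widetilde U}$. The argument above now shows that $Z\to X/\{\pm1\}$ is descendable. We conclude by applying Proposition \ref{prop:descendable} (3) to $\Gamma'$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $R\neq0$ be arbitrary. If $X/\Gamma^?\to S$ is suave, then every orbit of $\Gamma$ on $V\setminus\{0\}$ is open.
\end{proposition}
\begin{proof}
By base change we may assume that $R$ is a complete nonarchimedean field. We may also replace $\Gamma$ by some $\Gamma_m$. Since $m\geq2$, it preserves $U_i^{[r^p,r]}$ and $U_i^{[r,r]}$ for all $r$ close to $1$. Let $\Lcal$ be the line bundle with a generator on which $\Gamma$ acts by $\det(-\mid V)$ and $\varphi$ acts by $u$. By Propositions \ref{prop:proper} and \ref{prop:formal} (4), the complex $R\Gamma(X/\Gamma^?,\Lcal)$ is dualizable. Dualizable objects of $\Dcal(R_\square)$ are perfect complexes (\cite[Theorem 5.50]{And21}). So $H^d(X/\Gamma^?,\Lcal)$ is finite-dimensional. We will bound its dimension from below.

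The description of $X$ by gluing gives
\[
R\Gamma(X,\Lcal)\simeq\fib\bigl(u\varphi-1\colon R\Gamma(Y^{[r^p,r]},\Ocal)\to R\Gamma(Y^{[r,r]},\Ocal)\bigr).
\]
Let $O_r$ be the ring of functions on $q^{-1}\{|T|\leq r\}$. On $O_r$, the operator $\varphi$ has norm at most $1$ and preserves each finite level. So $u\varphi-1$ is invertible on $O_r$.

For $t\in\{r^p,r\}$, the \v Cech complex of the $U_i^{[t,r]}$ shows that the cofiber of $O_r\to R\Gamma(Y^{[t,r]},\Ocal)$ is $F_t[1-d]$. Here $F_t$ is the sum over $b\in V/L$, completed if $?=\cont$, of the spaces of polar parts
\[
[b]\sum_{\alpha\in\mathbb{N}^d}c_\alpha T_1^{-\alpha_1-1}\cdots T_d^{-\alpha_d-1},\qquad|c_\alpha|\,t^{-|\alpha|}\to0 .
\]
Thus $H^d(X,\Lcal)=F_r/(u\varphi-1)F_{r^p}$. All of this is equivariant. So the class of any vector of $F_r$ which is invariant for the action twisted by $\det$ lifts to $H^d(X/\Gamma^?,\Lcal)$.

We use the transform of Colmez \cite{Col10}, in $d$ variables. It attaches to $x\in F_t$ the function
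\[
\phi_x\colon V\to R,\qquad\phi_x(v)=\res\bigl(\tau([-v]x)\Lambda\bigr).
\]
The polar part displayed above goes to the function supported on $b+L$ whose value at $b+\sum_iy_iv_i$ is $\sum_\alpha c_\alpha\prod_i\binom{-y_i-1}{\alpha_i}$. So the transform is injective, and each $\phi_x$ is bounded and locally analytic. Any given locally constant function on $L$, extended by zero, comes from $F_r$ once $r$ is close enough to $1$. The residue is invariant under changes of coordinates, and $\res(\psi(y)\Lambda)=\res(y\Lambda)$. Hence the twisted action of $\gamma$ becomes $\phi\mapsto\phi(\gamma^{-1}\,\cdot)$, and $\varphi$ becomes $\phi\mapsto\phi(p^{-1}\,\cdot)$.

Let $\phi$ be locally constant and supported on $L\setminus pL$. Suppose that
\[
\phi(v)=u\,\phi'(p^{-1}v)-\phi'(v)
\]
for a bounded locally analytic $\phi'$. We claim that $\phi=0$. Boundedness gives $\phi'(v)=-\sum_{n\geq0}u^n\phi(p^{-n}v)$. So $\phi'(0)=0$, and
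\[
\phi'(p^na)=-u^n\phi(a)\qquad(a\in L\setminus pL,\ n\geq0).
\]
If $R$ has characteristic $0$, then $\phi'$ is analytic near $0$ and locally constant away from $0$, so it vanishes near $0$. If $R$ has characteristic $p$, then $\binom{p^ny}{j}=0$ in $R$ for $y\in\Zp$ and $0<j<p^n$. The exponential decay of the Mahler coefficients then gives $|\phi'(p^na)|\leq C\rho^{p^n}$ for some $C$ and $\rho<1$. In both cases $\phi=0$.

Letting $r$ tend to $1$, we see that the space of $\Gamma$-invariant locally constant functions on $L\setminus pL$ has dimension at most $\dim H^d(X/\Gamma^?,\Lcal)$. The profinite set of orbits on $L\setminus pL$ is therefore finite. The orbits are compact, so they are open.
\end{proof}

Together with Lemma \ref{lem:locus}, this completes the proof of Theorem \ref{intro:main}.

\subsection{Applications}
Let $V=\Qp$ and $L=\Zp$, and view $\Gamma_K$ as an open subgroup of $\Zp^\times$. Its orbits on $V\setminus\{0\}$ are open, and $\chi$ is the cyclotomic character.

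The overconvergent period ring $\mathbf A_K^\dagger$ is finite \'etale over
\[
\mathbf A^\dagger_{\Qp}=\bigcup_j\Zp[[T]]\langle p/T^j\rangle[1/T].
\]
It carries a Frobenius and a continuous action of $\Gamma_K$, and this structure is defined at a finite stage $j$ (\cite{CC98,Col08}). So, for any $R$, it defines a finite \'etale cover of an annulus $\{r\leq|T|<1\}\subset\Dbb$, compatible with $\varphi$ and $\Gamma_K$. Over affinoids, the action is continuous for the operator norm, by \eqref{eq:small} and finiteness. Pulling back along $q$ and descending along $\varphi$, we obtain a $\Gamma_K^?$-equivariant finite \'etale cover $X^?_{K,R}\to X_V^?$.

\begin{theorem}\label{thm:K}
For every $R$ and $?\in\{\cont,\la\}$, the morphism $X^?_{K,R}/\Gamma_K^?\to S$ is weakly proper and smooth, with dualizing complex $\Ocal\cdot\chi[2]$. Moreover, $X^{\cont}_{K,\Qp}=X_{K_\infty}$ and $X^{\la}_{K,\Qp}=X_K^{\la}$.
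\end{theorem}
\begin{proof}
The finite \'etale cover is affine and $\Dcal$-\'etale, so the first claim follows from Theorem \ref{intro:main}.

For the second, let $R=\Qp$, and suppose first that $K=\Qp$. Let $\varepsilon=(\zeta_{p^n})_n$. The map $[b]\mapsto[\varepsilon^b]$ identifies the $(p,T)$-adic completion of $\Zp[[L]]\otimes_{\Z[L]}\Z[V]$ with $W(\Ocal_{\widehat K_\infty^\flat})$. The preimage of a closed annulus $U$ in $\Spa W(\Ocal_{\widehat K_\infty^\flat})$ is therefore a rational subset with ring of functions $\widehat A_\infty$. Its analytic structure is induced from $U$, since every $[b]$ is integral over $A^+$. For $U$ near the boundary we have $|T|=|[\varepsilon-1]|$ on this preimage, so these are the usual charts of $X_{K_\infty}$. The ring $A_\infty$ is by definition the ring $B^I_{\Qp,\infty}$ of \cite[Section 3.3]{Mik25}.

For general $K$, the rings $\widetilde B^I_{K_\infty}$ and $B^I_{K,\infty}$ are obtained from those for $\Qp$ by base change along the finite \'etale map $B^I_{\Qp}\to B^I_K$ (\cite{Col08}). This is the cover constructed above.
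\end{proof}

\begin{corollary}
Let $g$ be the morphism of Theorem \ref{thm:K}, or a morphism satisfying the conditions in parts (2) and (3) of Theorem \ref{intro:main}. Let $g_\Acal$ be its base change to a solid affinoid $R_\square$-algebra $\Acal$. Then $g_{\Acal*}$ commutes with base change and preserves dualizable objects. For every solid quasi-coherent sheaf $M$ on the source of $g_\Acal$,
\[
\intHom_\Acal(g_{\Acal*}M,\underline{\Acal})\simeq g_{\Acal*}\intHom(M,\Ocal\cdot\chi)[d+e].
\]
\end{corollary}
\begin{proof}
We have $g_{\Acal*}\simeq g_{\Acal!}$ and $g_\Acal^!\Ocal\simeq\Ocal\cdot\chi[d+e]$. Apply proper base change, Proposition \ref{prop:formal} (4), and the adjunction between $g_{\Acal!}$ and $g_\Acal^!$.
\end{proof}

Finally, let $R=\Cp$, and let $\Gcal\neq0$ be a $p$-divisible group over $\Ocal_{\Cp}$ with generic fiber $\Gcal_\eta$. Form the limit $\varprojlim_p\Gcal_\eta$ in solid $\Dcal$-stacks, without completing. Let $X_\Gcal^{\la}$ be the quotient of the complement of the origin by $p^{\Z}$.

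\begin{corollary}\label{cor:pdiv}
Let $\Gamma$ be a closed subgroup of the automorphism group of $\Gcal$. Then $X_\Gcal^{\la}/\Gamma^{\la}\to S$ is weakly proper. It is smooth if and only if all orbits of $\Gamma$ on $V_p\Gcal\setminus\{0\}$ are open.
\end{corollary}
\begin{proof}
Let $L$ be the Tate module of the Cartier dual of $\Gcal$, and put $V=L[1/p]$. Then $V_p\Gcal$ is dual to $V$. The orbits on $V\setminus\{0\}$ are all open if and only if there are no nonzero $v\in V$ and $w\in V^*$ with $w(\gfrak v)=0$. This condition is symmetric in $V$ and $V^*$.

By \cite{Far19,SW13}, the space $\Gcal_\eta$ is the preimage of the linear subspace $\Lie\Gcal\otimes\mathbb{G}_a$ under the \'etale map $\log\colon\Dbb\to\Hom(L,\mathbb{G}_a)$. So
\[
i\colon X_\Gcal^{\la}/\Gamma^{\la}\to X_V^{\la}/\Gamma^{\la}
\]
is the zero locus of a regular section of a vector bundle. Weak properness follows from Proposition \ref{prop:proper}. The Koszul complex shows that $i_*\Ocal$ is dualizable and that $i^!$ preserves invertible objects. If the orbits are open, Theorem \ref{thm:la} and Proposition \ref{prop:formal} (4), (5) therefore give smoothness.

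Conversely, suppose that the stack is smooth. The Koszul complex of the logarithm of $\Gcal$ is dualizable, so its cohomology is finite-dimensional. The zero locus of the logarithm in $\varprojlim_p\Gcal_\eta$ is $V_p\Gcal$, with its sheaf of locally constant functions. So $H^0$ is the space of $\Gamma$-invariant locally constant functions on the profinite set $(V_p\Gcal\setminus\{0\})/p^{\Z}$. Hence this set has finitely many orbits, and they are open.
\end{proof}

\end{document}
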